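# A short proof of the trichotomy for minimal types in structures interpretable in o-minimal structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hasson and Onshuus classified the non-trivial þ-minimal types of a structure definable in an o-minimal structure. We give a short proof of their theorem, including the interpretation of an o-minimal order that they quote from an earlier paper. The unstable case is proved by counting the alternations of one formula along one curve. The stable case is proved by one cell decomposition, which shows in addition that every non-trivial stable minimal type is strongly minimal.

## 1. Introduction

Let $\mathcal R=(R,<,\dots)$ be a densely ordered o-minimal structure, and let $\mathcal M$ be interpretable in it. We name the parameters of the interpretation, take both structures saturated, and work in $\mathcal M^{eq}$. The words "definable" and "algebraic", and the symbols $\operatorname{acl}$ and $\operatorname{tp}$, refer to $\mathcal M$ unless $\mathcal R$ is mentioned. Parameter sets are small. A global type is treated as a type over a small model by enlarging $\mathcal R$.

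Write $\operatorname{rk}$ for the Uþ-rank. A type $p\in S(A)$ is *minimal* if $\operatorname{rk}p=1$. It is *unstable* if there are a formula $\phi$, elements $a_i\models p$ and tuples $b_j$ $(i,j<\omega)$ with $\phi(a_i,b_j)\Leftrightarrow i<j$. A minimal type is *non-trivial* if, over some $B\supseteq A$, it has three realisations that are pairwise independent but dependent.

A non-trivial minimal type $p$ is *rich*, or *non-locally modular*, if it carries a large family of plane curves. Precisely, there are $B\supseteq A$ and a $B$-definable family $(C_c)$ of sets of pairs such that:

- **(R1)** for each $c$, only finitely many $c'$ make $C_c\cap C_{c'}\cap(p\times p)$ infinite;
- **(R2)** for some $c$ and some $a\in C_c\cap(p\times p)$, we have $\operatorname{rk}(a/Bc)=1$ and $c\notin\operatorname{acl}(Ba)$.

Otherwise $p$ is *linear*, or *locally modular*. This is the rich/linear division of [HO1, Theorem 4.1] and [HOP], phrased using a generic point of a curve. The appendix compares it with the lattice form of local modularity.

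An *o-minimal set* is a definable dense linear order whose definable subsets are finite unions of points and intervals. A *chart* for $p$ over $B\supseteq A$ consists of:

- a $B$-definable finite-to-one map $\pi:Y\to I$ onto a $B$-definable o-minimal set;
- a non-algebraic $q\in S(B)$ extending $p$ and containing $Y$.

This is an "o-minimal almost extension" in [HO1]. It is a *field chart* if $I$ is a definable real closed field. It is a *vector chart* if the structure induced on $I$ over $B$ is a reduct of an interval in an ordered vector space, with constants, over an ordered division ring. To *restrict* a chart is to pass to a subinterval of $I$ and a non-algebraic extension of $q$.

**Theorem 1.** *Let $p$ be a minimal type over a model $A$.*

*(a) If $p$ is unstable, it has a chart. If it is also rich, every chart restricts to a field chart. If it is also linear, every chart restricts to a vector chart.*

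*(b) If $p$ is stable and non-trivial, it contains a strongly minimal formula. If it is also linear, it is in finite-to-finite correspondence with the generic type of an $A$-definable, locally modular, strongly minimal abelian group.*

Call an interpreted field *pure* if $\mathcal M$ induces on it only the field structure with constants. *Zilber's trichotomy conjecture* here says that every non-locally modular strongly minimal structure interpretable in an o-minimal structure interprets an algebraically closed field.

**Corollary 2.**

1. *$\mathcal M$ interprets a real closed field if and only if it has an unstable non-locally modular minimal type.*
2. *Assuming Zilber's trichotomy conjecture, $\mathcal M$ interprets a pure algebraically closed field if and only if it has a stable non-locally modular minimal type.*
3. *Let $p$ be a non-trivial locally modular minimal type over a model. There are a formula $\varphi$ and a definable equivalence relation $E$ with finite classes as follows.*
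   - *If $p$ is unstable, $\varphi$ lies in a non-algebraic extension of $p$, and the induced structure on $\varphi/E$ is interpretable in an ordered vector space over an ordered division ring.*
   - *If $p$ is stable, $\varphi\in p$, and the induced structure on $\varphi/E$ is interpretable in a locally modular strongly minimal group. Modulo its algebraic points, this group is a vector space over a division ring.*

### Previous work and what is new

The classification is the main theorem of Hasson and Onshuus [HO1, Theorem 4.1], and Corollary 2 is the summary in their introduction. That summary omits qualifications present in their Theorem 4.1: instability in (1), and the extension of $p$ and the group in (3). The appendix gives a counterexample to each omission.

Their proof is spread over [HO1] and [HO2]; see also [HO3], and [Ca] for a recent account. I know of no simpler proof. It uses:

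- the existence of o-minimal almost extensions, proved in [HO2] through Shelah's strict order property and an analysis of definable partial orders;
- coordinatisation by minimal types;
- descent of stability along non-þ-forking extensions;
- versions of Buechler's and Hrushovski's theorems for dependent rosy theories.

We use none of these. The new arguments are Proposition 4, which constructs a chart directly, and Proposition 9, which treats the linear and rich stable cases together. They also give more. In [HO1] a stable linear type is only shown to contain a stable formula of þ-rank one, whereas we obtain strong minimality. We also allow types in any imaginary sort, without assuming that $\mathcal R$ eliminates imaginaries.

Like [HO1], we finish by applying the Peterzil–Starchenko trichotomy to an o-minimal set and Hrushovski's group theorem to a stable set.

Some ingredients are borrowed. Inclusion modulo finite sets and the functions $m,m'$ of Proposition 4 occur in [HO2]. Maximising alternations is a standard NIP device. The set $X'$ in Proposition 9 is modelled on Buechler's argument.

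## 2. Background

We use basic o-minimality [vdD], basic stability theory [Pi], and the following facts.

**Dimension.** O-minimal dimension extends to $\mathcal R^{eq}$, where it is additive, definable in families, and zero exactly on finite sets [Pe]. Hence $\mathcal M^{eq}$ eliminates $\exists^\infty$. Also, $\mathcal M$ has NIP because $\mathcal R$ does.

The symbol $\dim$ always refers to $\mathcal R$. For a type $q$ of $\mathcal M$, put $\dim q=\min\{\dim X:X\in q\}$. By compactness, for any $S\subseteq\mathcal R^{eq}$ containing its domain, $q$ has a realisation $x$ with $\dim(x/S)=\dim q$.

**Rank.** In $\mathcal M^{eq}$, þ-independence is symmetric and transitive and has the extension property. The rank $\operatorname{rk}$ is finite, additive, and zero exactly on algebraic types [On, EO]. Additivity gives:

> **Exchange.** If $\operatorname{rk}(a/B)\le1$ and $e\in\operatorname{acl}(Ba)\setminus\operatorname{acl}(B)$, then $a\in\operatorname{acl}(Be)$.

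**Fact A** [PS1, Theorems 1.1 and 1.2]. In a saturated o-minimal structure, let $F$ be a definable continuous function on a product $U\times U'$ of open intervals, strictly monotone in each variable. Then each point of $U$ lies in arbitrarily small definable group-intervals. A group-interval either has a subinterval that is a definable real closed field, or is, with its induced structure, a reduct of an interval in an ordered vector space with constants.

**Fact B** [Hr; Pi, Chapters 2, 4 and 5]. A non-trivial strongly minimal set $D$ is locally modular in the usual sense if and only if its generic type is not rich. In that case $D^{eq}$ contains a locally modular strongly minimal abelian group $G$, and there is a definable finite-to-finite correspondence between cofinite subsets of $D$ and $G$. Modulo its algebraic points, $G$ is a vector space over a division ring, and algebraic dependence is linear dependence.

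**Fact C** (used only for Corollary 2). An infinite field interpretable in $\mathcal R$ has the form $F$ or $F(\sqrt{-1})$, where $F$ is an $\mathcal R$-definable real closed field whose induced structure is o-minimal [EPR, PSt]. Every proper expansion of the field $F(\sqrt{-1})$ by $\mathcal R$-definable relations defines $F$ [PS2].

## 3. Unstable minimal types have charts

**Lemma 3.** *An unstable minimal type $p\in S(A)$ has a non-algebraic extension $q\in S(B)$, with a formula $\theta(x,y)$ over $B$, such that:*

*(i) if $b,b'\models q$ and $b'\notin\operatorname{acl}(Bb)$, then $\theta(x,b)$ and $\theta(x,b')$ disagree on infinitely many realisations of $q$;*

*(ii) every non-algebraic extension of $q$ is unstable.*

*Proof.* Take an $A$-indiscernible sequence $(a_i)_{i\in\mathbb Q}$ in $p$ witnessing instability. By NIP it is not an indiscernible set. So some formula true of $(a_1,\dots,a_k)$ becomes false when two adjacent entries $a_l,a_{l+1}$ are swapped.

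Add the other entries to $A$ to obtain $B$ and a formula $\theta(x,y)$. The $a_i$ with $l-1<i<l+2$ have a common type $q$ over $B$. For distinct indices in this range, $\theta(a_i,a_j)\Leftrightarrow i<j$.

(i) Fix $X\in q$. Call $y,y'$ equivalent if $\theta(x,y)$ and $\theta(x,y')$ disagree on only finitely many $x\in X$. This relation is $B$-definable, and the $a_i$ above are pairwise inequivalent. So the class $e$ of $b$ is not algebraic over $B$. By exchange, every realisation of $q$ in that class lies in $\operatorname{acl}(Be)\subseteq\operatorname{acl}(Bb)$. Thus $b,b'$ are inequivalent for every $X\in q$, and compactness gives (i).

(ii) Let $r\in S(C)$ be a non-algebraic extension of $q$. Take $b,b'\models r$ with $b'\notin\operatorname{acl}(Cb)$. By (i), some $x\models q$ outside $\operatorname{acl}(Cbb')$ distinguishes them. By exchange, $b,b'\notin\operatorname{acl}(Cx)$. Hence an instance of $\theta$ splits $r$ into two non-algebraic extensions. Iterating gives an infinite binary $\theta$-tree in $r$, so $r$ is unstable. ∎

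**Proposition 4.** *Every unstable minimal type $p$ has a chart.*

*Proof.* Choose an unstable extension of $p$ of least dimension $d$. Apply Lemma 3 to it, obtaining $q\in S(B)$ and $\theta$. By (ii), every non-algebraic extension of $q$ has dimension exactly $d\ge1$.

Let $B\subseteq S\subseteq\mathcal R^{eq}$. Call $x\models q$ *generic over $S$* if $\dim(x/S)=d$. Call $t\in R$ *generic over $S$* if $\dim(t/S)=1$. We use three rules throughout.

- **(G1)** A non-algebraic extension of $q$ has a realisation generic over any given set.
- **(G2)** If $u$ is generic over $S$ and $v$ is generic over $Su$, then $u$ is generic over $Sv$.
- **(G3)** If $t\in R$ is generic over $S$, every $\mathcal R$-formula over $S$ has constant truth value near $t$.

**Step 1: a curve in $q$.** Take $b_0$ generic over $B$ and a tuple from $R$ representing it. Obtain $S$ by adding to $B$ a maximal subtuple that keeps $\dim(b_0/S)>0$. In $\mathcal R$, each remaining coordinate is interalgebraic with $b_0$ over $S$, so these coordinates are interdefinable over $S$. Thus $b_0=\gamma(s_0)$, where $s_0$ is one of them and $\gamma$ is $\mathcal R$-definable over $S$.

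Let $P$ be the set of realisations of $\operatorname{tp}_{\mathcal R}(s_0/S)$. It is open and convex. Every $t\in P$ is generic over $S$, satisfies $\gamma(t)\models q$, and is $\mathcal R$-algebraic over $S\gamma(t)$.

**Step 2: a definable preorder in which part of the curve is a chain.** Call $t\in P$ a *switch* of $x$ if $\theta(x,\gamma(\cdot))$ has opposite truth values just left and just right of $t$. By o-minimality the number of switches is uniformly bounded. Among the realisations of $q$ generic over $S$, choose $a$ with the most switches, say $s_1<\dots<s_n$.

We have $n\ge1$. Indeed, take $t,t'\in P$ with $t'$ generic over $St$. By Lemma 3(i) and (G1), there is $x$ generic over $Stt'$ for which $\theta(x,\gamma(t))$ and $\theta(x,\gamma(t'))$ disagree. By (G2) and (G3), the truth value is locally constant at $t$ and at $t'$. So $x$ has a switch between them.

Choose points of $P$
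$$t_0<s_1<t_1<\dots<s_n<t_n,$$
with each $t_i$ generic over $Sat_0\dots t_{i-1}$. Put
$$S_1=St_0\dots t_n,\qquad B_1=B\gamma(t_0)\dots\gamma(t_n),\qquad s=s_1.$$
Then $s\in\operatorname{dcl}_{\mathcal R}(Sa)$, and each of $a,s$ is generic over $S_1$. The truth values of $\theta(a,\gamma(t_i))$ alternate. Negating $\theta$ if necessary, assume the first is false. Let $J\subset(t_0,t_1)$ be a closed interval around $s$ whose points all realise $\operatorname{tp}_{\mathcal R}(s/S_1)$.

For $t<t'$ in $J$, only finitely many $x\models\operatorname{tp}(a/B_1)$ satisfy
$$\theta(x,\gamma(t))\wedge\neg\theta(x,\gamma(t')).$$
Otherwise (G1) gives such an $x$ generic over $S_1tt'$. Its truth values at $t_0,t,t',t_1,\dots,t_n$ are locally constant and alternate. So it has at least $n+2$ switches, contrary to the choice of $a$.

By compactness in $\mathcal R$, a single set $Z\in\operatorname{tp}(a/B_1)$ has this finiteness property for all $t<t'$ in $J$. Define, over $B_1$,
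$$Z_y=\{x\in Z:\theta(x,y)\},\qquad y\preceq y'\iff Z_y\setminus Z_{y'}\text{ is finite}.$$
Then $\gamma$ is weakly $\preceq$-increasing on $J$. Since $s$ is the only switch of $a$ in $J$,
$$a\in Z_{\gamma(t)}\iff t>s\qquad\text{for }t\in J\text{ generic over }S_1a.\tag{$*$}$$

Take $t<s<t'$ arbitrarily near $s$ and successively generic over $S_1a$. Then $a$ is generic over $S_1tt'$ and lies in $Z_{\gamma(t')}\setminus Z_{\gamma(t)}$, so this set is infinite. Thus the $\preceq$-class of $\gamma$ is not locally constant at $s$. The same holds at every point of $J$, since they all have the same $\mathcal R$-type over $S_1$. Hence $\gamma$ is strictly increasing on $J$.

**Step 3: $d=1$.** Suppose $d>1$, and put $b=\gamma(s)$. Then $\dim(a/S_1s)=d-1>0$, so $a\notin\operatorname{acl}(B_1b)$. Negating $\theta$ and reversing the order of $J$ preserves both $(*)$ and the monotonicity of $\gamma$. So we may assume $a\in Z_b$.

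By (G1), take $a'\models\operatorname{tp}(a/B_1b)$ generic over $S_1s$. Then $s$ is generic over $S_1a'$, so $a'\in Z_{\gamma(t)}$ for all $t$ near $s$. Choose such a $t<s$ in $J$, generic over $S_1a's$. The element $w'=\gamma(t)$ satisfies
$$w'\models q,\qquad w'\notin\operatorname{acl}(B_1ba'),\qquad a'\in Z_{w'},\qquad w'\preceq b.$$
Move $a'$ to $a$ by an automorphism of $\mathcal M$ over $B_1b$, and apply (G1) to the image of $w'$. We obtain $w$ generic over $S_1a$ with $a\in Z_w$ and $w\preceq\gamma(s)$.

Now $s$ is generic over $S_1w$, so $w\preceq\gamma(u)$ for all $u$ near $s$. Choose such a $u<s$ in $J$, generic over $S_1aw$. By $(*)$, $a$ belongs to the finite set $Z_w\setminus Z_{\gamma(u)}$. But $a$ is generic over $S_1wu$, a contradiction.

**Step 4: the chart.** Take $X\in q$ of dimension $1$. For $y\in X$ lying $\preceq$-between the two ends of $\gamma(J)$, put
$$m(y)=\sup\{u\in J:\gamma(u)\preceq y\},\qquad m'(y)=\inf\{u\in J:y\preceq\gamma(u)\}.$$
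These functions are $\mathcal R$-definable and weakly increasing. They satisfy $m\le m'$ and $m(\gamma(u))=u$.

The pairs $(m(y),m'(y))$ off the diagonal form a set of dimension at most $1$. Its frontier is finite, so its closure meets the diagonal in a finite set. Also, $m$ has only finitely many infinite fibres. So there are $t<t'$ in $J$ such that $[t,t']^2$ contains none of these off-diagonal pairs, and $m$ has finite fibres over $[t,t']$.

The set $Y=\{y\in X:\gamma(t)\preceq y\preceq\gamma(t')\}$ is definable in $\mathcal M$, and $m=m'$ on it. For $y,y'\in Y$,
$$m(y)<m(y')\iff\{z\in Y:y\preceq z\preceq y'\}\text{ is infinite}.$$
Indeed, if $m(y)<m(y')$, the set contains $\gamma(u)$ for all $u$ strictly between these values. Otherwise it lies in a fibre of $m$.

Therefore $\mathcal M$ defines the equivalence relation $E$ given by $m(y)=m(y')$, and the resulting order on $Y/E$. This order is $\mathcal R$-definably isomorphic to $[t,t']$, so it is o-minimal. Finally, $Y$ contains infinitely many realisations of $q$. Thus $Y\to Y/E$ gives a chart. ∎

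## 4. The geometry of a chart

We first record two routine lemmas. The first is a case of [HO4, Theorem 2].

**Lemma 5.** *If $I$ is an o-minimal set defined over $B$, every definable subset of $I^n$ is definable over $B\cup I$.*

*Proof.* Let $e$ be a parameter for the subset. Choose a tuple $u$ from $I$ minimising $\operatorname{rk}(e/Bu)$. By symmetry,
$$\operatorname{acl}(Buev)\cap I=\operatorname{acl}(Buv)\cap I$$
for every tuple $v$ from $I$. Considering endpoints, every $Buev$-definable subset of $I$ is therefore $Buv$-definable. Induction on $n$ shows that $\operatorname{tp}(v/Bu)$ determines $\operatorname{tp}(v/Bue)$ for $v\in I^n$. Compactness finishes the proof. ∎

**Lemma 6.** *Fix a chart for a minimal type $p\in S(A)$, realisations $a_1,\dots,a_n$ of $p$, and a set $C\supseteq Aa_1\dots a_n$. There are $A$-conjugates $(B_i,\pi_i,q_i)$ of the chart such that $a_i\models q_i$ and $B_1\dots B_n$ is independent from $C$ over $A$.*

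*Proof.* Conjugate the chart so that $a_i\models q_i$. By minimality, $B_i$ is independent from $a_i$ over $A$. Successively move each $B_i$ over $Aa_i$ to be independent from $CB_1\dots B_{i-1}$ over $Aa_i$, and use transitivity. ∎

In particular, adding the $B_i$ to the base preserves any witness in $C$ to non-triviality or richness.

**Lemma 7.** *Let $p$ be minimal and non-trivial.*

*(i) Every chart restricts to a field chart or a vector chart.*

*(ii) If $p$ has a field chart, it is rich.*

*(iii) If $p$ has a vector chart, it is not rich.*

*Proof.* (i) Apply Lemma 6 to a triple $a_1,a_2,a_3$ witnessing non-triviality, and let $B$ be the enlarged base. The points $\alpha_i=\pi_i(a_i)\in I_i$ are pairwise independent but dependent over $B$. Place the $I_i$ end to end to form one o-minimal structure.

Then $\alpha_3=F(\alpha_1,\alpha_2)$ for a $B$-definable function $F$. Near the generic point $(\alpha_1,\alpha_2)$, this function is continuous, and in each variable is constant or strictly monotone. Pairwise independence excludes constancy.

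Apply Fact A inside the convex open set of realisations of $\operatorname{tp}(\alpha_1/B)$. Every point of the resulting interval is the image of a realisation of $q_1$. So this interval gives the required restriction of $\pi_1$. Conjugate back to the original chart.

(ii) Let $\pi:Y\to K$ and $q\in S(B)$ be a field chart, with the field defined over $B$. Distinct curves
$$C_{u,v}=\{(x,y)\in Y^2:\pi(y)=u\,\pi(x)+v\}\qquad(u,v\in K)$$
have finite intersection. Take independent $a_1,a_2\models q$ and $u\in K\setminus\operatorname{acl}(Ba_1a_2)$. Put $v=\pi(a_2)-u\,\pi(a_1)$. Then $a=(a_1,a_2)$ and $c=(u,v)$ satisfy (R2).

(iii) Suppose $B,c,a=(a_1,a_2)$ witness richness. By Lemma 6, enlarge $B$ so that vector charts $\pi_i:Y_i\to I_i$ at $a_i$ are defined over it. Put $\alpha_i=\pi_i(a_i)$. Interchanging coordinates if necessary, $\alpha_1\notin\operatorname{acl}(Bc)$ and $\alpha_2=f_c(\alpha_1)$ for a $Bc$-definable function $f_c$. Near $\alpha_1$, this function is continuous, and constant or strictly monotone.

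As $c'$ ranges over the conjugates of $c$ over $Ba$, the functions $f_{c'}$ have boundedly many right germs at $\alpha_1$. This is clear in the constant case. Otherwise $f_c^{-1}f_{c'}$ is a piecewise affine germ on $I_1$ fixing $\alpha_1$, so its right germ is determined by a slope. By Lemma 5, it is defined by a $B$-formula with parameters in $I_1$. Each such formula gives finitely many slopes, by quantifier elimination for ordered vector spaces.

Since $c\notin\operatorname{acl}(Ba)$, there are distinct conjugates $c_0,c_1,\dots$ with the same right germ. By saturation, choose $\beta>\alpha_1$ outside $\operatorname{acl}(Bc_0c_1\dots)$, so close to $\alpha_1$ that all $f_{c_j}(\beta)$ agree and $\beta\models\operatorname{tp}(\alpha_1/Bc_j)$ for every $j$.

Each $C_{c_j}\cap(p\times p)$ then contains a point above $(\beta,f_{c_0}(\beta))$. There are finitely many such points, so one of them lies on infinitely many $C_{c_j}$. It is not algebraic over $Bc_0c_1\dots$, which contradicts (R1). ∎

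Proposition 4 and Lemma 7 prove Theorem 1(a).

## 5. Stable minimal types

In this section $p$ is a stable minimal type over a model $A$.

**Lemma 8.** *The type $p$ has a unique non-algebraic global extension $\mathbf p$, and $\mathbf p$ is definable over $A$.*

*Proof.* Let $\mathbf p$ be any non-algebraic global extension. By compactness, each formula $\phi(x,y)$ is stable when $x$ is restricted to a suitable member of $p$. By local stability [Pi, Chapter 1, §2], $\mathbf p$ is definable over some $B\supseteq A$. Moreover, the canonical parameter $e$ of its $\phi$-definition is definable over $Aa_1\dots a_n$ for some $a_i\models\mathbf p|Ba_{<i}$.

Take $n$ least with $e\in\operatorname{acl}(Aa_1\dots a_n)$. If $n>0$, exchange gives
$$a_n\in\operatorname{acl}(Aea_{<n})\subseteq\operatorname{acl}(Ba_{<n}),$$
which is impossible. So $\mathbf p$ is definable over $A$. A type over a model $A$ has at most one $A$-definable global extension. ∎

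**Proposition 9.** *If $p$ is non-trivial, it contains a strongly minimal formula.*

*Proof.* Take $X\in p$ with $\dim X=\dim p=d$. Non-triviality gives $B\supseteq A$ and a $B$-definable relation $\chi(x,y,z)$ on $X$ with two properties. It holds of a pairwise independent triple realising $\mathbf p|B$. Any two of its coordinates allow at most $k$ values of the third, for some fixed $k$.

For any definable set $\Xi$, with arbitrary parameters, put
$$X'=\{z:\ \exists y\,\chi(x,y,z)\text{ belongs to }\mathbf p(x)\},$$
$$\Xi^*=\{y:\ (\exists z\in\Xi)\,\chi(x,y,z)\text{ belongs to }\mathbf p(x)\}.$$
These sets are definable, and $X'\in\mathbf p$. We claim:

1. No point lies in $\Xi_i^*$ for $k+1$ disjoint sets $\Xi_i$.
2. If $\Xi\subseteq X'$ is infinite, then $\Xi^*\ne\emptyset$.
3. There are only finitely many sets of the form $\Xi^*$.

Claim 1 is immediate from the choice of $k$.

For Claim 2, let $C\supseteq B$ define $\Xi$. Choose $z\in\Xi$ with $\dim(z/C)\ge1$, then $x\models p$ with $\dim(x/Cz)=d$, and then $y$ with $\chi(x,y,z)$. If $x\in\operatorname{acl}(Cy)$, then also $z\in\operatorname{acl}(Cy)$. This gives $d<\dim(xz/C)\le\dim(y/C)\le d$, which is absurd. Thus $x\models\mathbf p|Cy$, and $y\in\Xi^*$.

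For Claim 3, write $X$ as a quotient of an $\mathcal R$-definable set $\tilde X\subseteq R^N$. We may assume all classes have the same dimension $l$: take $l$ large, fix $r\in R$, and multiply each class of dimension $j$ by $R^{l-j}\times\{r\}^j$. Then $\dim\tilde X=d+l$. Tildes will denote representatives and preimages. Let
$$W=\big\{(y,x,z_1,\dots,z_k)\in X^{k+2}:\ \{z:\chi(x,y,z)\}=\{z_1,\dots,z_k\}\big\}.$$

Fix a cell decomposition, with the $\tilde y$-coordinates first, that partitions $\tilde W$ and whose projection partitions the preimage of $X^*$. Let $\mathcal C$ be a cell in that preimage. We show that, for every $\Xi$, the truth value of $y\in\Xi^*$ is locally constant on $\mathcal C$. This proves Claim 3, since cells are definably connected, $\Xi^*\subseteq X^*$, and the decomposition does not depend on $\Xi$.

Let $S$ contain $B$ and all other parameters used, including those of $\Xi$. Fix $\tilde y\in\mathcal C$. Choose $x\models p$ with $\dim(x/S\tilde y)=d$, and $\bar z$ with $(y,x,\bar z)\in W$. Each $z_i$ is interalgebraic with $x$ over $By$. Choose representatives $w=(\tilde x,\tilde z_1,\dots,\tilde z_k)$ generically and independently in their classes. Then
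$$\dim(w/S\tilde y)=d+(k+1)l,$$
and each entry of $w$ has dimension $d+l=\dim\tilde X$ over $S$.

The relative boundary of an $\mathcal R$-definable subset of $\tilde X$ has smaller dimension than $\tilde X$. So, by saturation, $w$ has an $\mathcal R$-definable open neighbourhood $U$ in $\tilde X^{k+1}$ on which the $\mathcal R$-type over $S$ of each entry is constant.

Let $\mathcal D\subseteq\tilde W$ be the cell containing $(\tilde y,w)$. The projection $\mathcal D\to\mathcal C$ is open, and its fibres are cells of one fixed dimension. So for every $\tilde y'\in\mathcal C$ near $\tilde y$, the fibre over $\tilde y'$ contains a point $w'\in U$ with
$$\dim(w'/S\tilde y')\ge d+(k+1)l.$$
Let $w'$ represent $(x',\bar z')$. Then $x'\models p$. Also $\dim(x'/S\tilde y')>0$, since otherwise the displayed dimension would be at most $(k+1)l$. By Lemma 8, $x'$ realises $\mathbf p$ over $By'$ and the parameters of $\Xi$. Hence
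$$y'\in\Xi^*\iff\text{some }z_i'\in\Xi\iff\text{some }z_i\in\Xi\iff y\in\Xi^*.$$
This proves Claim 3.

The three claims bound the number of disjoint infinite definable subsets of $X'$. So $X'$ has Morley rank one, and $\mathbf p$ contains a strongly minimal set. Its class modulo finite sets is an imaginary fixed by $\operatorname{Aut}(\mathcal M/A)$, because $\mathbf p$ is fixed. Since $A$ is a model, the class has an $A$-definable member $D$, and $D\in p$. ∎

*Proof of Theorem 1(b).* The strongly minimal set $D$ is stable, hence stably embedded. If $p$ is linear, Fact B gives the group and the correspondence. Being an infinite abelian group in $D^{eq}$ with such a correspondence is a first-order condition on parameters. So both can be chosen over $A$. Pass to the connected component of the group, translating the correspondence by a point over $A$ if necessary. ∎

## 6. Proof of Corollary 2

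(1) An unstable rich minimal type has a field chart by Theorem 1(a).

Conversely, let $K$ be a real closed field in $\mathcal M^{eq}$. It is o-minimal by Fact C. Since rank is finite, there is a minimal type $p$ over a model containing $K$. The order makes $p$ unstable. Its realisations form a convex set, so two independent realisations and their midpoint witness non-triviality. The identity is a field chart, so $p$ is rich by Lemma 7(ii). The same argument applies to every non-algebraic extension of $p$.

(2) The generic type of a pure algebraically closed field is stable, minimal and rich.

Conversely, such a type contains a non-locally modular strongly minimal set $D$, by Proposition 9 and Fact B. The conjecture gives an algebraically closed field $K$ in $D^{eq}$. The structure induced on $K$ is stable, so it defines no real closed field. By Fact C, $K$ is pure.

(3) If $p$ is unstable, take a vector chart $\pi:\varphi\to I$, and let $E$ be its kernel. By Lemma 5, parameters outside $I$ add no further structure.

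If $p$ is stable, take the group $G$ of Theorem 1(b). Let $\varphi$ be the domain of the correspondence, and let $E$ identify points with the same finite set of images. Then $E$ has finite classes, and $\varphi/E$ embeds definably in $G^{eq}$. The description of $G$ is part of Fact B. ∎

## Appendix. The wording of the statement

Nothing here is used in the proofs above.

### The lattice form of local modularity

The paper [HO1] uses "not rich" interchangeably with the following condition on $p\in S(A)$.

> **(L)** For some $C\supseteq A$, any two finite tuples $\bar a,\bar b$ of realisations of $p$ are independent over $\operatorname{acl}(C\bar a)\cap\operatorname{acl}(C\bar b)$.

For stable non-trivial minimal types the two conditions agree, by Proposition 9 and Fact B. For unstable types they differ (Example 2), but the following holds.

**Proposition 10.** *Let $p$ be a non-trivial minimal type over a model. If $p$ satisfies (L), it is linear. If it is linear, some non-algebraic extension satisfies (L).*

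*Proof.* Suppose (L) holds over $C$, and $B,c,a$ witness richness, with $B$ finite over $A$. Move this witness to be independent from $C$ over $A$, and add $C$ to $B$.

Take independent realisations $a_1,a_2,\dots$ of $\operatorname{tp}(a/Bc)$. Since $\operatorname{rk}(a_1\dots a_n/C)\le\operatorname{rk}(Bc/C)+n$, some $i$ has $\operatorname{rk}(a_i/Ca_{<i})=1$. We may assume $a_i=a$. Put $H=\operatorname{acl}(Ca)\cap\operatorname{acl}(Ca_{<i})$.

By (L), $\operatorname{rk}(a/H)=1$. By independence, $H\subseteq\operatorname{acl}(Bc)$. So $a$ and $c$ are independent over $BH$. Take independent realisations $c_0,c_1,\dots$ of the non-algebraic type $\operatorname{tp}(c/BHa)$. Then $a$ lies on all $C_{c_j}$ and is not algebraic over $Bc_0c_1\dots$, contradicting (R1).

For the second assertion we may assume $p$ is unstable. Take the vector chart $\pi:Y\to I$ constructed in Lemma 7, defined over a model $B$. Let $\mu$ be the set of elements of $I$ infinitesimally close to $0$ over $B$. The germs at $0$ of definable additive maps form a division ring. There are boundedly many of them, as in Lemma 7(iii). So they are $B$-definable and act on $\mu$.

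Let $\bar x\in\mu^n$ be independent over $B$, and let $f$ be $B$-definable with $f(\bar x)\in\mu$. The points where $f$ is not locally affine form a $B$-definable set with empty interior. So $f$ is affine near $\bar x$, say with slopes $\lambda_i$. The function $f-\sum\lambda_ix_i$ is constant near $\bar x$, so its value there lies in $B\cap\mu=\{0\}$.

Thus algebraic closure over $B$ on $\mu$ is linear span. For any $a\models p$ with $0\ne\pi(a)\in\mu$, the type $\operatorname{tp}(a/B)$ therefore satisfies (L). ∎

Consequently Corollary 2(3) holds under hypothesis (L). Corollary 2(1) holds with "non-locally modular" read as "non-trivial, and no non-algebraic extension satisfies (L)".

### Why the qualifications are needed

**Example 1: instability in (1).** The complex field has a non-locally modular minimal type. It is stable, so it interprets no real closed field.

**Example 2: failure of (L) does not give a field** (compare [LP]). Let $R$ be a saturated real closed field and $V=(R,+,<,1)$. Let $\mathcal M_0=(R,<,T)$, where $T$ is the relation $x-y=z-w$ restricted to quadruples of diameter less than $1$. This reduct of $V$ interprets no infinite field.

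Call a class of points at finite distance from each other a *galaxy*. An automorphism of $V$ preserving a galaxy can be restricted to it and extended by the identity. The result is an automorphism of $\mathcal M_0$.

Let $p$ be the type at $+\infty$, and let $C$ be any model containing its domain. Take $a$ above the rational span of $C\cup\{1\}$. Take $\varepsilon,\delta\in(0,\frac12)$ linearly independent over $C,1,a$. The pairs $(a,a+\varepsilon)$ and $(a+\delta,a+\delta+\varepsilon)$ are dependent over $C$.

An imaginary $e$ algebraic over $C$ and each pair separately lies in $\operatorname{dcl}_V(C\varepsilon)$. So it is also algebraic over $C$ and $(2a,2a+\varepsilon)$. By the automorphisms above, this pair is independent from $(a,a+\varepsilon)$ over $C$ in $\mathcal M_0$. Hence $e\in\operatorname{acl}(C)$, and (L) fails.

**Example 3: the extension of $p$ in (3).** Choose $c_0<c_1<\cdots$ in distinct galaxies. Expand $\mathcal M_0$ by a semialgebraic real closed field on each $(c_n,c_n+1)$. Let $p$ be the cut just above all the $c_n$, over a model containing them. It is minimal, unstable and non-trivial.

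The automorphisms of Example 2 still exist on the galaxy of any $a\models p$. So the structure near $a$ is semilinear, and $p$ is linear by Theorem 1(a). But every $\varphi\in p$ contains some $(c_n,c_n+1)$. Thus $\varphi/E$ interprets an infinite field whenever $E$ has finite classes, and is not interpretable in an ordered vector space.

I do not decide whether $\varphi$ can be taken in an unstable $p$ itself under the stronger hypothesis (L). The proof in [HO1] also passes to an extension.

**Example 4: the group in (3).** The circle group $\mathbb T$, as a pure group, is strongly minimal, non-trivial and locally modular. Let $\pi:\varphi\to\varphi/E$ be finite-to-one, with $\varphi$ cofinite. For sufficiently many distinct $x_i$, the values $\pi(g+x_i)$ determine $g$ modulo a finite subgroup. So $\varphi/E$ interprets a quotient of $\mathbb T$ by a finite group.

A connected group interpretable in a pure vector space $V'$ is isogenous to a power of $V'$, by one-basedness [Pi, Chapter 4]. Such a power is torsion-free or has prime exponent. Every quotient of $\mathbb T$ by a finite group has elements of all finite orders. So $\varphi/E$ is not interpretable in a pure vector space.
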